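# The quenching threshold of flame filaments in chaotic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady flame filament equations of Kiss, Merkin, Scott, Simon, Kalliadasis and Neufeld are analysed rigorously, for every bounded nondecreasing reaction rate with an ignition temperature. For Lewis number $Le\ge1$ they are shown to obey a comparison principle. This gives an exact threshold $Da_{crit}$ for the Damköhler number, with no filament below it, at least one at it and at least two above it. The condition on $Le$ is sharp: for each $Le<1$ there is a rate for which weakening the stirring puts the flame out. For $Le\ge1$ the product $Le\,Da_{crit}$ is strictly increasing, and no smaller power of $Le$ has this property for all rates. For Arrhenius kinetics the high activation energy limit of $Da_{crit}$ is established uniformly in $Le$, and it has a maximum at $Le=2$. At the parameter values of the original computations, which found two filaments, there is a range of Damköhler numbers with at least four for every $Le$.

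## 1 Introduction

Chaotic stirring draws a reacting patch out into thin filaments. Across a filament the flow acts, on average, as a compression at a rate set by the Lyapunov exponent. This leads to a one-dimensional model which goes back to Ranz [1] and has been used for autocatalytic and bistable reactions [2,3].

Kiss et al. [4] applied the model to combustion with unequal diffusivities of heat and fuel. They found numerically a critical Damköhler number $Da_{crit}$, with no filament below it and two above it. They also reported that $Da_{crit}$ increases monotonically with the Lewis number. The corresponding two-dimensional flow was simulated in [5], and Menon and Gottwald [6] approximated the fold by a test-function method.

The same equations describe twin premixed flames in a counterflow. Strained flames have an extensive formal theory at high activation energy, from Sivashinsky [7] and Buckmaster [8] to [9,10]. Rigorous results are available for quenching by shear at unit Lewis number [11] and for unstrained planar flames [12]. For the latter, uniqueness holds when $Le\ge1$ [13] and can fail when $Le<1$ [14]. We know of no proof that the filament equations have a threshold when $Le\neq1$. The difficulty is that the system is not cooperative: fuel produces heat, while heat removes fuel.

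We take equations (11,12) of [4], measure $x$ in thermal diffusion lengths, and put $\delta=1/Le$. The temperature $T$ and fuel concentration $c$ of a symmetric filament then satisfy

$$T''+xT'+Da\,cK(T)=0,\qquad \delta c''+xc'-Da\,cK(T)=0,\tag{1}$$

$$T'(0)=c'(0)=0,\qquad T\to0,\quad c\to1\quad\text{as }x\to\infty.\tag{2}$$

We call the rate $K$ *admissible* if it is bounded and nondecreasing, zero for $T\le\theta$ and positive for $T>\theta$, where $0<\theta<1$. Jumps are allowed, and $K_\infty=\sup K$. The Arrhenius rate of [4],

$$K(T)=\exp\left(-\frac{1}{\epsilon((1-\beta)T+\beta)}\right)\quad(T>\theta),\qquad \epsilon>0,\quad 0\le\beta<1,\tag{3}$$

is admissible.

Solutions have locally Lipschitz first derivatives and satisfy (1) almost everywhere. A *filament* is a solution other than $T\equiv0$, $c\equiv1$. We write $Da_{crit}$ for the infimum of the values of $Da$ at which a filament exists.

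Section 2 proves the threshold property for $Le\ge1$ and shows that it can fail for every $Le<1$. Section 3 treats the dependence of $Da_{crit}$ on $Le$, and section 4 the number of filaments. We begin with an integral form of (1,2).

## 2 Steady states

Put

$$E_\delta(x)=\int_x^\infty e^{-s^2/2\delta}ds,\qquad R_\delta(x)=\frac{e^{x^2/2\delta}}{\delta}E_\delta(x)=\int_0^\infty e^{-xt-\delta t^2/2}dt,$$

and write $E=E_1$, $R=R_1$. The last integral shows that $R_\delta$ is convex in $x$ and strictly decreasing in both $x$ and $\delta$. It also gives $xR_\delta=\int_0^\infty e^{-t-\delta t^2/2x^2}dt$. Hence $xR_\delta$ is strictly increasing, and

$$1-\delta x^{-2}\le xR_\delta\le1,\qquad xR_\delta=1-\delta x^{-2}+O(x^{-4})\quad\text{as }x\to\infty.\tag{4}$$

For $\delta<\delta'$, the ratio $R_{\delta'}/R_\delta$ is the mean of $e^{-(\delta'-\delta)t^2/2}$ under the density proportional to $e^{-xt-\delta t^2/2}$. Its $x$-derivative is the covariance of this function with $-t$, which is positive because both decrease in $t$. Thus

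$$R_{\delta'}/R_\delta\ \text{ increases strictly from }\sqrt{\delta/\delta'}\text{ at }x=0\text{ to }1\text{ at }x=\infty.\tag{5}$$

The solution of $-\delta u''-xu'=w$ with $u'(0)=0$ and $u(\infty)=0$ satisfies $-\delta u'=\int_0^xe^{(y^2-x^2)/2\delta}w\,dy$. Therefore

$$u(x)=\int_0^\infty G_\delta(x,y)w(y)\,dy,\qquad G_\delta(x,y)=R_\delta(y)\min\left\{1,\frac{E_\delta(x)}{E_\delta(y)}\right\},\tag{6}$$

$$u(x)=-\delta u'(x)R_\delta(x)+\int_x^\infty R_\delta w\,dy.\tag{7}$$

By a *profile* we mean a bounded measurable function $b\ge0$ of compact support. It stands for $Da\,K(T)$. Given $b$, let $c$ solve

$$\delta c''+xc'=bc,\qquad c'(0)=0,\qquad c(\infty)=1.$$

The solution starting from $c(0)=1$ is nondecreasing and bounded, so normalising it gives a unique $c$, with $0<c\le1$. Moreover

$$c=\exp\left(-\int_x^\infty V\,dy\right),\qquad \delta V'=b-\delta V^2-xV,\qquad V(0)=0.\tag{8}$$

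From now on $w=bc$, $u=1-c$ and

$$T=\Phi_\delta(b)=\int_0^\infty G_1(\cdot,y)w(y)\,dy.$$

We omit the subscript on $\Phi$ when $\delta$ is fixed. The function $T$ is nonincreasing, and it is strictly decreasing if $b$ is nonincreasing and nonzero. Filaments correspond exactly to the nonzero fixed points of

$$F(b)=Da\,K(\Phi(b)).$$

Equation (6) gives $c(0)+\int R_\delta w\,dy=1$. We can therefore define a probability measure $m$ with density $R_\delta w$ on $[0,\infty)$ and mass $c(0)$ at an extra point $*$, placed to the left of $0$. In terms of $m$,

$$T(x)=\int k_\delta(x,y)\,dm(y),\qquad k_\delta(x,y)=\frac{R(y)}{R_\delta(y)}\min\left\{1,\frac{E(x)}{E(y)}\right\},\qquad k_\delta(x,*)=0.\tag{9}$$

Suppose that $b\le B$ and that $b$ vanishes beyond $M$. Since $c\le1$,

$$T(0)\le B\int_0^MR\,dy,\qquad T(M)\le BR(M)\int_0^Me^{(y^2-M^2)/2}dy\le B\min\{1,2M^{-2}\}.\tag{10}$$

Here we used $R(M)\le1/M$ and $M^2-y^2\ge M(M-y)$. A filament reacts on an interval $[0,\ell)$ with $T(\ell)=\theta$, so

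$$\theta\le\sup b\le Da\,K_\infty,\qquad \ell^2\le2\theta^{-1}\sup b.\tag{11}$$

Let $X(B,M)$ be the set of nonincreasing profiles with $b\le B$ that vanish beyond $M$. It is convex and, by Helly's theorem, compact in $L^1$. Take $X=X(Da\,K_\infty,M)$ with $M^2>2Da\,K_\infty/\theta$. By (10,11), $F$ maps $X$ into itself and $X$ contains every fixed point.

The map $F$ is continuous on $X$. Indeed, if $b_n\to b$ in $X$, Gronwall's inequality gives $\Phi(b_n)\to\Phi(b)$ uniformly. If $b\ne0$, then $\Phi(b)$ is strictly decreasing and meets the countably many jump points of $K$ only on a null set, so dominated convergence applies. If $b=0$, then $F(b_n)=0$ for large $n$.

Every filament has $T(0)>\theta$, so a limit of filaments is nonzero. By compactness, the set of $Da$ for which a filament exists is closed. If it is nonempty, $Da_{crit}$ is attained.

To count filaments we use the fixed point index [15, §11]. Let a continuous map take a compact convex set into itself and have no fixed point on the boundary of a relatively open subset $U$. Its index on $U$ is an integer with the following properties:

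- it is additive, and it vanishes if $U$ contains no fixed point;
- it is invariant under homotopies with no fixed point on $\partial U$;
- it equals $1$ for a constant map with value in $U$.

We call $U$ *trapping* if, for some $b_0\in U$, no $b\in\partial U$ satisfies

$$b=(1-s)F(b)+sb_0,\qquad 0\le s\le1.\tag{12}$$

A trapping set has index $1$, as does the whole convex set. This gives the three-solution principle, as in [15]: *if two trapping sets are disjoint, there is a fixed point in each and a third outside both.*

The set $W_0=\{b:\Phi(b)(0)<\theta\}$ is trapping, with $b_0=0$, because $F$ vanishes on its closure. Hence any trapping set disjoint from $W_0$ yields two filaments.

One family of trapping sets is used repeatedly. Let $\tau\ge\theta$ and $B\le Da\,K(\tau+)$, where $K(\tau+)$ is the right limit. Suppose that

$$b\ge B\text{ on }[0,L]\quad\Longrightarrow\quad\Phi(b)(L)>\tau.\tag{13}$$

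Then $U=\{b:\Phi(b)(L)>\tau\}$ is trapping, with $b_0=B\mathbf 1_{[0,L]}$, in any invariant set $X(B',M)$ containing $b_0$. For if $b\in\partial U$, then $\Phi(b)(L)=\tau$, so $F(b)\ge B$ on $[0,L)$, and (12) would contradict (13).

### 2.1 Solution for $Le\ge1$

Here $\delta\le1$. We write

$$w=\delta(-u''-xu')+(1-\delta)(-xu'),$$

apply $G_1$, and integrate the last term by parts. The boundary terms vanish, since $yG_1(x,y)$ is bounded and is zero at $y=0$, while $u(\infty)=0$. We obtain

$$T=\delta u+(1-\delta)Su,\qquad (Su)(x)=\int_0^\infty S(x,y)u(y)\,dy,$$

$$S(x,y)=\partial_y\big(yG_1(x,y)\big)=\begin{cases}(1+y^2)e^{y^2/2}E(x),&y<x,\\ (yR(y))',&y>x.\end{cases}$$

The kernel is positive, and by (4) it has integral $1$ in $y$. Hence

$$1-T=\delta c+(1-\delta)Sc.\tag{14}$$

From (4) and $(yR)'\le R$ we also have

$$S(x,y)\le2x\quad(x\ge1),\qquad \int_a^\infty S(x,y)\,dy=1-aR(a)\le a^{-2}\quad(a\ge x).\tag{15}$$

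Let $b_1\ge b_2$ be distinct profiles. The difference $D=V_1-V_2$ of the solutions of (8) satisfies

$$\delta D'=b_1-b_2-(\delta V_1+\delta V_2+x)D,\qquad D(0)=0.$$

Thus $D\ge0$, and $D>0$ for large $x$. It follows that $c_1<c_2$ everywhere, and (14) gives the comparison principle

$$b_1\ge b_2,\quad b_1\ne b_2\quad\Longrightarrow\quad\Phi(b_1)>\Phi(b_2)\ \text{ on }[0,\infty).\tag{16}$$

Call a nonzero profile with $b\le F(b)$ a *subsolution*. It need not be monotone. Its iterates $F(b),F^2(b),\dots$ lie in $X$ when $M$ is large, and they increase to a fixed point. Hence a subsolution gives a filament.

To construct one, take $0<\eta<1-\theta$, $a=2\eta^{-1/2}$ and $\nu=8a/\eta$. Let $b=\delta\nu^2+\nu x\tanh\nu x$ on $[0,a]$, and $b=0$ beyond. Then $c$ is a multiple of $\cosh\nu x$ on $[0,a]$, so $\int_0^ac\,dx\le1/\nu$.

Since $aR_\delta(a)\ge3/4$ and $\tanh\nu a\ge2/3$, equation (7) gives $\delta c(a)\le2a/\nu$. By (14,15),

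$$1-T(a)\le4a/\nu+a^{-2}<\eta.$$

As $b\le\delta\nu^2+\nu a$, we conclude that

$$Da_{crit}\le\frac{256\,\delta\eta^{-3}+32\,\eta^{-2}}{K(1-\eta)}\qquad(\delta\le1).\tag{17}$$

Now let $b_*,T_*,\ell_*$ belong to a filament at $Da_{crit}$, and take $Da>Da_{crit}$. Put

$$b_0=\frac{Da}{Da_{crit}}\,b_*,\qquad U=\{b\in X:\Phi(b)>T_*\text{ on }[0,\ell_*]\}.$$

By (16), every $b\ge b_0$ in $X$ lies in $U$. Every $b\in\overline U$ has $F(b)\ge b_0$. Hence $U$ is trapping, and it is disjoint from $W_0$. There are therefore at least two filaments.

Finally, the iterates of the largest element of $X$ decrease to a largest fixed point. Multiplying this by $Da'/Da>1$ gives a subsolution at $Da'$. Together with (16), this completes the proof of the following result.

**Theorem 1.** *Let $K$ be admissible and $Le\ge1$. Then $0<Da_{crit}<\infty$. There is no filament for $Da<Da_{crit}$, at least one for $Da=Da_{crit}$, and at least two for every $Da>Da_{crit}$. For each $Da\ge Da_{crit}$ one filament is hotter than all the others at every point, and its temperature increases strictly with $Da$.*

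### 2.2 Solution for $Le<1$

When $\delta>1$ the second coefficient in (14) is negative, and the argument above is lost. We can still use (13). Suppose that $\delta\ge1$ and $b\ge B$ on $[0,L]$. Since $G_1(L,y)\ge R_\delta(y)E(L)/E(0)$,

$$T(L)\ge\frac{E(L)}{E(0)}(1-c(0)).$$

Also $T(L)\ge E(L)\int_0^Lw\,dy\ge BLE(L)c(0)$. Eliminating $c(0)$ gives

$$\frac1{T(L)}\le\frac{E(0)}{E(L)}+\frac1{BLE(L)}.$$

Take $0<\eta<1-\theta$, $L=\eta/4$ and $B=8\eta^{-2}$. Then $E(L)\ge E(0)-L\ge1$, so the right side is at most $1+3\eta/4$. Thus (13) holds with $\tau=1-\eta$, and there are at least two filaments whenever

$$Da\ge\frac{8\eta^{-2}}{K(1-\eta)}\qquad(\delta\ge1).\tag{18}$$

We next show that filaments need not exist throughout the interval between $Da_{crit}$ and this value. Fix $\delta>1$. By (5), $q=R/R_\delta$ decreases strictly from $\sqrt\delta$ to $1$. Consider the admissible rate

$$K(T)=\begin{cases}0,&T\le\frac12,\\ \kappa,&\frac12<T\le\theta_2,\\ 1,&T>\theta_2,\end{cases}\qquad 0<\kappa<1<\theta_2<\sqrt\delta.$$

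We claim that there is no filament at $Da=1/(4\kappa)$ if $\theta_2$ is close enough to $\sqrt\delta$, independently of $\kappa$. A filament with $T(0)\le\theta_2$ would have $b\le1/4$, contrary to (11). So if the claim failed, there would be a sequence of filaments with $Da\,\kappa=1/4$ and $T(0)\to\sqrt\delta$.

By (9), $T(0)=\int_{[0,\infty)}q\,dm$. The measures $m$ would therefore converge weakly to the unit mass at $y=0$. Equations (6,9) would then give

$$T(x)\to\sqrt\delta\,\frac{E(x)}{E(0)},\qquad c(x)\to1-\frac{E_\delta(x)}{E_\delta(0)}.$$

Now $E(\frac12)/E(0)>\frac12$. Hence on $[\frac14,\frac12]$ we would eventually have $b\ge1/4$, with $c$ bounded away from zero. This keeps $m([\frac14,\frac12])$ away from zero, a contradiction. The claim follows, and we fix such a $\theta_2$.

Choose $L>0$ with $q(L)>\theta_2$, and put $b_0=B\mathbf 1_{[0,L]}$. As $B\to\infty$, (8) shows that $V\to\infty$ locally uniformly on $(0,L]$. Thus $c(y)/c(y')\to0$ for $0\le y<y'\le L$. The measure $m$ concentrates at $L$, and $\Phi(b_0)(L)\to q(L)$. Fix $B$ so that $\Phi(b_0)(L)>\theta_2$.

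Take $Da=B$ and $X=X(B,M)$, with $M>L$ independent of $\kappa$. Let $U=\{b:\Phi(b)(L)>\theta_2\}$. A solution of (12) on $\partial U$ equals $B$ on $[0,L)$ and is at most $\kappa B$ beyond $L$. It is therefore within $\kappa BM$ of $b_0$ in $L^1$, which puts it inside $U$ when $\kappa$ is small.

So $U$ is trapping for small $\kappa$, and there are filaments at $Da=B$. We may also take $1/(4\kappa)>B$. Combining these results with (11,17,18) gives the following.

**Theorem 2.** *For every admissible $K$ and every $Le>0$, the value $Da_{crit}$ is attained, and there are at least two filaments for all $Da$ above a bound independent of $Le$. Also $Da_{crit}\ge\theta/K_\infty$. For every $Le<1$, however, there are an admissible $K$ and values $Da_1<Da_2<Da_3$ such that filaments exist at $Da_1$ and $Da_3$ but not at $Da_2$.*

The threshold property therefore holds for all admissible rates if and only if $Le\ge1$. In the example, a weak reaction at the edge of the filament takes the fuel from a superadiabatic core before it is strong enough to sustain itself.

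## 3 Dependence of $Da_{crit}$ on the Lewis number

### 3.1 Solution for general kinetics

Let $\delta<\delta'\le1$, and let $b$ belong to a filament at $Da_{crit}(\delta)$. Put $\tilde b=(\delta'/\delta)b$. We use tildes for quantities computed from $\tilde b$ and $\delta'$. By (8),

$$V'=\frac b\delta-V^2-\frac{xV}\delta,\qquad \tilde V'=\frac b\delta-\tilde V^2-\frac{x\tilde V}{\delta'}.$$

Hence $\tilde V\ge V$, and $\tilde c/c$ is nondecreasing. The density of $\tilde m$ with respect to $m$ is

$$\frac{\tilde c(0)}{c(0)}\ \text{ at }*,\qquad \frac{\tilde c(y)}{c(y)}\,\frac{\delta'R_{\delta'}(y)}{\delta R_\delta(y)}\ \text{ on }[0,\ell).$$

By (5), the last fraction increases from $\sqrt{\delta'/\delta}>1$. The density is therefore nondecreasing on $\{*\}\cup[0,\ell)$.

The kernel $k_\delta(x,\cdot)$ is nondecreasing there too, again by (5), and $k_{\delta'}>k_\delta$ away from $*$. Two nondecreasing functions have nonnegative covariance, so

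$$\Phi_{\delta'}(\tilde b)(x)=\int k_{\delta'}\,d\tilde m>\int k_\delta\,d\tilde m\ge\int k_\delta\,dm=\Phi_\delta(b)(x).$$

By continuity, $\Phi_{\delta'}(\lambda\tilde b)>\Phi_\delta(b)$ on $[0,\ell]$ for some $\lambda<1$. Then $\lambda\tilde b$ is a subsolution for $\delta'$ at $Da=\lambda(\delta'/\delta)Da_{crit}(\delta)$. Hence $Da_{crit}(\delta')/\delta'<Da_{crit}(\delta)/\delta$.

**Theorem 3.** *For every admissible $K$, the product $Le\,Da_{crit}$ is strictly increasing on $Le\ge1$.*

### 3.2 Solution for small $\epsilon$

We now take the rate (3), with $\beta$ and $\theta$ fixed. Put

$$Z=\frac{1-\beta}\epsilon,\qquad \Lambda=e^{-1/\epsilon}Da_{crit}.$$

Here $Z$ is the Zeldovich number and $\Lambda$ is the quantity $\overline{Da}_{crit}$ of [4]. For $\theta<T\le1$,

$$\frac{K(T)}{K(1)}=\exp\left(-\frac{Z(1-T)}{1-(1-\beta)(1-T)}\right)\le e^{-Z(1-T)}.\tag{19}$$

The two sides are asymptotically equal when $Z(1-T)$ stays bounded as $Z\to\infty$. Taking $\eta=1/Z$ in (17,18) gives, for large $Z$ and with $C$ independent of $\delta$,

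$$\Lambda\le C(\delta Z^3+Z^2)\quad(\delta\le1),\qquad \Lambda\le CZ^2\quad(\delta\ge1).\tag{20}$$

We fix $0<\delta<1$ and obtain matching lower and upper bounds.

**Lower bound.** Consider a filament at $Da_{crit}$. By (14), $T<1$, so $b\le\Lambda$, and (11,20) give $\ell=O(Z^{3/2})$.

Wherever $T\le1-Z^{-1/2}$ we have $b=O(Z^3e^{-\sqrt Z})$. By (11) this cannot hold everywhere, so $T(x_1)=1-Z^{-1/2}$ for some $x_1>0$. The same estimates show that

$$\int_{x_1}^\infty Rw\,dy\le m((x_1,\infty))=o(1/Z).$$

Put $P=-T'$. Applying (7) to $T$ gives

$$P(x_1)R(x_1)=1-o(1).\tag{21}$$

The function $\omega=1-R/R_\delta$ is positive and decreasing, and $\omega\sim(1-\delta)x^{-2}$ at infinity by (4). From (9),

$$1-T(0)=c(0)+\int_{[0,\infty)}\omega\,dm.$$

In particular $c(0)<Z^{-1/2}$. Keeping only the mass on $[0,x_1]$, we find

$$1-T(0)\ge c(0)+(1-Z^{-1/2})\,\omega(x_1)-o(1/Z).\tag{22}$$

The function $Su=\int G_1(\cdot,y)\,yc'(y)\,dy$ is nonincreasing. Hence (14) gives $P\ge\delta c'$, and so $c\le c(0)+(T(0)-T)/\delta$. Also $P'=w-xP\le w$. Multiplying by $P$, integrating with $s=T(0)-T$ as variable, and using (19), we obtain

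$$\frac12P(x_1)^2\le\Lambda e^{-Z(1-T(0))}\int_0^\infty\left(c(0)+\frac s\delta\right)e^{-Zs}ds=\Lambda e^{-Z(1-T(0))}\,\frac{1+\delta Zc(0)}{\delta Z^2}.$$

Since $1+\delta Zc(0)\le e^{Zc(0)}$, equations (21,22) give

$$\Lambda\ge(1-o(1))\,\frac{\delta Z^2}{2R(x_1)^2}\exp\left((1-Z^{-1/2})Z\omega(x_1)\right).$$

In view of (20) and $R(x_1)\le R(0)$, this forces $\omega(x_1)\to0$, so $x_1\to\infty$. Using $e^s\ge es$ and $R(x_1)\le1/x_1$, we conclude that

$$\Lambda\ge(1-o(1))\,\frac e2\,\delta(1-\delta)Z^3.\tag{23}$$

**Upper bound.** Fix $0<v_0<v_1$, and define $A$ by $2A\int_{v_0}^{v_1}se^{-s}ds=1$. Let $v(n)$ solve

$$v''=Ave^{-v},\qquad v(0)=v_0,\qquad v'(0)=0.$$

Then $(v')^2=2A\int_{v_0}^vse^{-s}ds$, so $v$ reaches $v_1$ at some $n=N$, with $v'(N)=1$. Put

$$a=\sqrt{(1-\delta)Z},\qquad a_1=a+\frac N{Za},\qquad n=Za(x-a).$$

Let $b=0$ outside $[a,a_1]$. On that interval take

$$b=\frac{\delta Z^2a^2v''+xZa\,v'}{v}=(1+o(1))\,\delta(1-\delta)Z^3Ae^{-v},\tag{24}$$

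where the error is uniform in $x$.

The corresponding $c$ equals $\gamma v_0$ on $[0,a]$ and $\gamma v$ on $[a,a_1]$, for a constant $\gamma$. Equation (7) at $a_1$ reads $1-\gamma v_1=\gamma\delta ZaR_\delta(a_1)$, so $\gamma\delta Z\to1$.

For $x\in[a,a_1]$ we split the integral $Sc$ at $a$ and $a_1$ and use (15). This gives

$$Sc\le\gamma v_0+2a_1\gamma v_1\frac N{Za}+\frac1{a^2}.$$

Equation (14) then yields

$$Z(1-T)\le v+\frac{v_0}\delta+1+o(1).$$

By (19,24), $b$ is a subsolution for some $Da$ with

$$e^{-1/\epsilon}Da=(1+o(1))\,\delta(1-\delta)Z^3Ae^{1+v_0/\delta}.$$

We let $Z\to\infty$ first, and then $v_0\to0$ and $v_1\to\infty$, so that $A\to\frac12$. The resulting upper bound matches (23).

**Uniformity.** We have shown that $\Lambda/(\delta Z^3)\to\frac e2(1-\delta)$ for $0<\delta<1$. By (20) this also holds at $\delta=1$. These functions of $\delta$ are monotone by Theorem 3, and their limit is continuous. The convergence is therefore uniform on each interval $[\delta_0,1]$ with $\delta_0>0$.

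By (20), $\Lambda/Z^3$ is $O(\delta_0+Z^{-1})$ for $\delta\le\delta_0$ and $O(Z^{-1})$ for $\delta\ge1$. Letting $\delta_0\to0$ gives the following result.

**Theorem 4.** *For the Arrhenius rate (3), with $\beta$ and $\theta$ fixed,*

$$\lim_{\epsilon\to0}\ \sup_{Le>0}\ \left|\frac{e^{-1/\epsilon}Da_{crit}}{Z^3}-\frac e2\,\frac{\max\{Le-1,0\}}{Le^2}\right|=0.\tag{25}$$

For fixed $Le>1$, the value in (25) is the one obtained formally by combining the stretch extinction criterion of [7,8] with the Zeldovich–Frank-Kamenetskii flame speed. Theorem 4 proves it for the true threshold, taken over all filaments, and does so uniformly in $Le$.

The limit in (25) has a unique maximum, equal to $e/8$, at $Le=2$. Thus, for any $2\le Le_1<Le_2$,

$$Da_{crit}(Le_1)>Da_{crit}(Le_2)\quad\text{for all sufficiently small }\epsilon.$$

The monotonic increase that [4] computed at $\epsilon=1$ therefore fails at high activation energy. The failure is by an unbounded factor, since $\Lambda\sim eZ^3/8$ at $Le=2$, whereas $\Lambda=O(Z^2)$ for $Le\ge Z$ by (20).

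For any $p<1$, the function $Le^{p-2}(Le-1)$ eventually decreases. So $Le^p\,Da_{crit}$ is not increasing on $Le\ge1$ when $\epsilon$ is small, and the power of $Le$ in Theorem 3 is optimal.

## 4 Multiplicity of the steady states

We first need a form of (13) that is valid for every $\delta>0$. Integrating the equation for $u$ over $[0,L]$ and using (7) gives

$$\int_0^Lu\,dy=\int_0^Lw\,dy+\delta u'(L)\big(1-LR_\delta(L)\big)+L\int_L^\infty R_\delta w\,dy\le\int_0^Lw\,dy+L\int_L^\infty\frac wy\,dy.$$

The inequality follows from $u'\le0$ and (4). Since $yR(y)$ increases, $G_1(L,y)\ge E(L)\min\{1,L/y\}$. Hence $T(L)\ge E(L)\int_0^Lu\,dy$.

If $b\ge B$ on $[0,L]$, we also have $T(L)\ge BE(L)\int_0^Lc\,dy$. As $u+c=1$, it follows that $T(L)\ge LE(L)B/(1+B)$. Now $E(\frac34)>0.568$, so

$$b\ge B\text{ on }[0,\tfrac34]\quad\Longrightarrow\quad T(\tfrac34)>0.426\,\frac B{1+B}.\tag{26}$$

We take the values used in [4], namely $\epsilon=1$, $\beta=0.1$ and $\theta=0.001$, and let $48\le Da\le55$. From (3),

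$$K(\theta+)>4.96\times10^{-5},\qquad K(0.012)<1.204\times10^{-4},\qquad K(\tfrac14)>0.046.$$

The function $R$ is the Mills ratio of the normal distribution. Its standard values at $0,\frac12,1,\dots,3$, rounded up, are

$$1.254,\quad0.877,\quad0.656,\quad0.516,\quad0.422,\quad0.355,\quad0.305.$$

The trapezium rule overestimates the integral of a convex function. With step $\frac12$ it gives

$$\int_0^3R\,dy<1.81,\qquad\int_0^3e^{(y^2-9)/2}dy<0.46.$$

Put $Y=X(Da\,K(0.012),3)$. Every $b\in Y$ has $b<6.622\times10^{-3}$, so (10) gives

$$T(0)<0.012,\qquad T(3)<0.00094<\theta.\tag{27}$$

Hence $F$ maps $Y$ into itself. With $B=Da\,K(\theta+)>2.38\times10^{-3}$, the right side of (26) exceeds $0.00101$. Thus (13) holds with $L=\frac34$ and $\tau=\theta$. Applying the three-solution principle within $Y$ gives two filaments in $Y$.

We now work in the full set $X$, and put

$$W=\{b:\Phi(b)(0)<0.012,\ \Phi(b)(3)<\theta\}.$$

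We have $F(\overline W)\subset Y$, and $Y\subset W$ by (27). Since $Y$ is convex and contains $0$, the set $W$ is trapping.

With $B=Da\,K(\frac14)>2.2$, the right side of (26) exceeds $0.29$. So $U=\{b:\Phi(b)(\frac34)>\frac14\}$ is trapping as well, and it is disjoint from $W$. There is therefore a fixed point in $U$ and another outside $U\cup W$. Neither lies in $Y$.

**Theorem 5.** *For the rate (3) with $\epsilon=1$, $\beta=0.1$ and $\theta=0.001$, there are at least four filaments for every $Le>0$ and every $48\le Da\le55$. Two of them have $T(0)<0.012$, and one has $T(0)>\frac14$.*

This range lies within the one plotted in [4] for $Le=1$, where only two branches appear. The cool filaments are sustained by the small rate just above the ignition temperature. They correspond to the slow-reaction states of classical thermal explosion theory.

## 5 Conclusion

For $Le\ge1$, the steady temperature is a positive average of the fuel depletion. This restores a comparison principle, and it makes the quenching threshold found numerically in [4] a theorem for all admissible kinetics. No such general theorem holds at any $Le<1$.

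Two further features of the numerical picture need correction. The quantity that always increases on $Le\ge1$ is $Le\,Da_{crit}$, while $Da_{crit}$ itself peaks near $Le=2$ at high activation energy. Also, two is only a lower bound on the number of filaments above the threshold, even at the original parameter values.

Our results concern symmetric steady states, and we have not examined their temporal stability. The example of section 2.2 is not of Arrhenius form, so it remains open whether the rate (3) can produce a gap when $Le<1$. It also remains open whether $Da_{crit}$ increases on $Le\le2$ at every activation energy.
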